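# Lifespan of rotating Euler flows: the critical Besov space and the endpoint time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible Euler equations on $\mathbb R^3$ with Coriolis parameter $\Omega$. We prove long-time solvability in the critical space $B^{5/2}_{2,1}$, with lifespan at least $|\Omega|^{1/2}\|u_0\|^{-3/2}$ up to a logarithm. For data in $H^s$, $s>3$, we prove the endpoint lower bound $c|\Omega|\,\|u_0\|_{H^s}^{-2}$, with no loss. This is the exact time scale on which Sobolev norms can be controlled uniformly over a ball of $H^s$. For each fixed datum in $H^s$, $s>3$, the lifespan is superlinear in $|\Omega|$.

## 1. Introduction

Consider
$$\partial_tu+\Omega\,\mathbb P(e_3\times u)+\mathbb P(u\cdot\nabla u)=0,\qquad \nabla\cdot u=0,\qquad u(0)=u_0 \tag{1}$$
on $\mathbb R^3$, where $\mathbb P$ is the Leray projection. All data below are real, nonzero and divergence free.

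We use the local theory of Angulo-Castillo and Ferreira [1, Theorem 1.1(i) and Proposition 4.2]. For $u_0\in B^{5/2}_{2,1}$ there is a unique maximal solution
$$u\in C([0,T^*);B^{5/2}_{2,1})\cap C^1([0,T^*);B^{3/2}_{2,1}),\qquad T^*=T^*(u_0,\Omega).$$
It conserves the $L^2$ norm, and
$$T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\nabla u\|_\infty\,dt=\infty. \tag{2}$$

### Known results

After work of Dutrifoy [6], Koh, Lee and Takada [12] proved that $T^*\to\infty$ as $|\Omega|\to\infty$ for $u_0\in H^s$, $s>7/2$; see also [15]. The main theorem of [1] extends this to $B^{7/2}_{2,1}$, one derivative above the local theory. The rotation speed required there is exponential in a power of the prescribed time. Jia and Wan [8] reached $H^s$, $s>5/2$.

To our knowledge, the best bounds for Sobolev data are those of Ko, Pausader, Takada and Widmayer [9, Theorem 1.3]. With $\varepsilon=\|u_0\|/|\Omega|$ small, they have the form $|\Omega|T^*\gtrsim\varepsilon^{-\alpha}$. The table compares the admissible exponents.

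| Data | Previously known | This paper |
|---|---|---|
| $B^{5/2}_{2,1}$ | $\alpha=1$ (local theory [1]) | $\alpha=3/2$, up to a logarithm |
| $H^s$, $5/2<s\le3$ | $\alpha<4/(9-2s)$ [9] | $\alpha<6/(9-2s)$ |
| $H^s$, $3<s\le 7/2$ | $\alpha<4/(9-2s)$ [9] | $\alpha=2$ |
| $H^s$, $s>7/2$ | $\alpha<2$ [9] | $\alpha=2$ |

The value $\alpha=1$ means no gain from rotation. The value $\alpha=2$ is missed in [9] for lack of an endpoint Strichartz estimate.

For very smooth data in weighted spaces, fast rotation gives global solutions. This is due to Guo, Pausader and Widmayer [7] in the axisymmetric case and to Ren and Tian [14] in general. Those theorems require spatial localization and do not cover the spaces considered here.

### New results

Write $\|f\|_{X^s}=\|f\|_{B^s_{2,1}}$ for $s>5/2$, and $\|f\|_{X^{5/2}}=\|f\|_{\dot B^{5/2}_{2,1}}$.

**Theorem 1 (critical and low regularity).** Let $5/2\le s\le3$. There are $c,C,\varepsilon_0>0$ such that, if $u_0\in B^s_{2,1}$ and $\varepsilon=\|u_0\|_{X^s}/|\Omega|\le\varepsilon_0$, then
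$$T^*>\frac{c}{|\Omega|}\Big(\varepsilon\sqrt{\log(1/\varepsilon)}\Big)^{-\frac6{9-2s}} .$$
Up to this time, $\|u(t)\|_{X^s}\le C\|u_0\|_{X^s}$.

In particular, let $u_0\in B^{5/2}_{2,1}$ and $N=\|u_0\|_{\dot B^{5/2}_{2,1}}$. The solution exists on any prescribed interval $[0,T]$ as soon as
$$|\Omega|\ge CN(1+TN)^2\log^{3/2}(2+TN).$$
Higher regularity persists (Lemma 6), so this contains the long-time theorem of [1]. The second row of the table follows from $H^s\subset B^{s'}_{2,1}$ for $s'<s$.

**Theorem 2 (endpoint time scale).** Let $3<\sigma<s$. There are $c,C>0$ such that, for all $u_0\in H^s$ and $\Omega\ne0$,
$$T^*>\frac{c\,|\Omega|}{\|u_0\|_{H^s}^2}.$$
Up to this time, $\|u(t)\|_{H^\sigma}\le C\|u_0\|_{H^s}$.

**Theorem 3 (fixed data).** If $u_0\in H^s$ with $s>3$, then $T^*(u_0,\Omega)/|\Omega|\to\infty$ as $|\Omega|\to\infty$.

**Theorem 4 (optimality of the time scale).** Let $s>5/2$, $\sigma>0$ and $M\ge1$. There is $C=C(s,\sigma,M)$ with the following property. Whenever $0<N\le|\Omega|$, there is $u_0\in C_c^\infty$ with $\|u_0\|_{H^s}\le N$ such that, for $t_1=C|\Omega|/N^2$,
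$$T^*\le t_1\qquad\text{or}\qquad\|u(t_1)\|_{H^\sigma}\ge MN.$$

Thus the norm bound in Theorem 2 fails on every longer time scale, however smooth the data. Taking $N$ small and $M=1/N$ also shows that the zero solution is not Lyapunov stable in $H^s$, in contrast with the weighted setting of [7, 14]. We do not claim that blow-up occurs, or that the exponent in Theorem 1 is optimal for $s<3$.

### Method

For Theorem 1 we keep the transport term in the linear operator and prove a Strichartz estimate with no loss of derivatives. We adapt the smoothing of coefficients on short time intervals used for quasilinear waves by Bahouri–Chemin [3] and Tataru [16], and we use wave packets as in Koch–Tataru [10].

For Theorem 2 we estimate frequency $2^j$ with a Strichartz pair whose space exponent is about $j$. This costs a factor $\sqrt j$. A Sobolev index that decreases linearly in time recovers exactly that factor. Decreasing indices go back to the losing estimates of Bahouri–Chemin [2]. We also use time subdivision in the spirit of Koch–Tzvetkov [11].

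Theorem 4 combines slowly varying data, as in [5], with the classical shearing of the third velocity component by a planar flow, as in [4].

## 2. Preliminaries

The reflection $x_1\mapsto-x_1$, $u_1\mapsto-u_1$ changes the sign of $\Omega$. For $\Omega>0$, the function $\Omega^{-1}u(t/\Omega,x)$ solves (1) with parameter $1$ and datum $u_0/\Omega$. **We therefore take $\Omega=1$ from now on.**

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley operators, with symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. In Sections 2–6 we write $u_j=\Delta_ju$. For $r\in[2,\infty]$, define $r^*$ by
$$\frac1r+\frac1{r^*}=\frac12 .$$

Let $D=-i\nabla$, $\Lambda(\xi)=\xi_3/|\xi|$, and $P_\pm=\frac12(\mathbb P\pm i\frac D{|D|}\times)$. The $P_\pm$ are mutually orthogonal projections with sum $\mathbb P$. On divergence-free fields, $\mathbb P(e_3\times u)=-i\Lambda(D)(P_+u-P_-u)$; see [1, Lemma 2.6]. Hence the linear propagator is
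$$G(t)=e^{it\Lambda(D)}P_++e^{-it\Lambda(D)}P_- .$$
With $\Pi_j^\pm=\Delta_jP_\pm$, equation (1) gives
$$(\partial_t+u\cdot\nabla\mp i\Lambda(D))\,\Pi^\pm_ju=[u\cdot\nabla,\Pi_j^\pm]u. \tag{3}$$
Set
$$\gamma_j=\sum_\pm\|[u\cdot\nabla,\Pi_j^\pm]u\|_2,\qquad F_j=\Delta_j\mathbb P(u\cdot\nabla u).$$
Since $u\cdot\nabla$ and $i\Lambda(D)$ are skew-symmetric, (3) yields
$$\|u_j(t)\|_2\le2\|u_j(0)\|_2+\int_0^t\gamma_j\,dt'. \tag{4}$$

**Lemma 5.** For any choice of exponents $r_k\in[2,\infty]$, with absolute constants,
$$\gamma_j\lesssim\sum_{k\ge j-3}\|\nabla u\|_{r_k}\|u_k\|_{r_k^*},\qquad \|F_j\|_2\lesssim2^j\sum_{k\ge j-3}\|u\|_{r_k}\|u_k\|_{r_k^*}.$$
Also $\gamma_j\lesssim\|\nabla u\|_\infty\|u\|_2$ and $\|F_j\|_2\lesssim2^j\|u\|_4^2$.

*Proof.* Let $K_j=2^{3j}K_0(2^j\cdot)$ be the kernel of $\Pi=\Pi_j^\pm$; it is a Schwartz function. Since $\nabla\cdot u=0$,
$$[u\cdot\nabla,\Pi]f(x)=\int\big((u(x)-u(x-y))\cdot\nabla K_j(y)\big)f(x-y)\,dy .$$
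The integral $\int|y||\nabla K_j|\,dy$ is independent of $j$. Therefore
$$\|[u\cdot\nabla,\Pi]f\|_2\lesssim\|\nabla u\|_r\|f\|_{r^*}.$$
Taking $f=u$ and $r=\infty$ gives the third bound.

Put $u^<=\sum_{k\le j-4}u_k$. The spectra of $u^<$ and $u^<\otimes u^<$ lie in $|\xi|\le2^{j-2}$. Hence
$$[u\cdot\nabla,\Pi]u=\sum_{k\ge j-3}\Big([u\cdot\nabla,\Pi]u_k-\Pi(u_k\cdot\nabla u^<)\Big),$$
$$F_j=\Delta_j\mathbb P\nabla\cdot(u\otimes u)=\sum_{k\ge j-3}\Delta_j\mathbb P\nabla\cdot(u\otimes u_k+u_k\otimes u^<).$$
The map $u\mapsto u^<$ is bounded on every $L^r$, uniformly in $r$ and $j$. Hölder's inequality gives the other bounds. ∎

Define
$$U(t)=\int_0^t\|\nabla u\|_\infty\,dt',\qquad E_j(t)=\sup_{[0,t]}\|u_j\|_2+\int_0^t\gamma_j\,dt'.$$

**Lemma 6.** Let $s\ge5/2$, $p\in\{1,2\}$ and $u_0\in B^{5/2}_{2,1}\cap B^s_{2,p}$. Then $u\in C([0,T^*);B^s_{2,p})$, and
$$\big\|(2^{js}E_j(t))_j\big\|_{\ell^p}\le Ce^{CU(t)}\|u_0\|_{\dot B^s_{2,p}} .$$

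*Proof.* Let $\omega_j=2^{5j/2}2^{(s-5/2)\min(j,n)}$. Then $\omega_j\lesssim2^{-5(k-j)/2}\omega_k$ for $k\ge j-3$, uniformly in $n$. The function $y(t)=\|(\omega_j\|u_j(t)\|_2)_j\|_{\ell^p}$ is finite and continuous. By (4), Lemma 5 with $r_k=\infty$, and Young's inequality,
$$y(t)\le\|(\omega_jE_j(t))_j\|_{\ell^p}\lesssim y(0)+\int_0^t\|\nabla u\|_\infty\, y\,dt'.$$
Apply Gronwall's inequality and let $n\to\infty$. Continuity in $B^s_{2,p}$ follows by dominated convergence in $j$. ∎

## 3. Dispersion in the presence of a drift

Fix a sign, and a real $h\in C_c^\infty(\mathbb R^3)$ equal to $\pm\Lambda$ on $1/8\le|\xi|\le8$. Let $Q=\chi(D)$, where $\chi$ is real and smooth, equals $1$ on $1/2\le|\xi|\le2$, and is supported in $1/4\le|\xi|\le4$. Put $\mathcal A=\{1/6\le|\xi|\le6\}$.

**Lemma 7.** Uniformly in $q\in\mathbb R^3$ and $\rho>0$,
$$|\{\xi\in\mathcal A:|\nabla h(\xi)+q|\le\rho\}|\lesssim\rho^2 .$$

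*Proof.* We check that $\nabla^2\Lambda$ has rank at least two. On the vertical axis, its horizontal block is $-\operatorname{sgn}(\xi_3)\xi_3^{-2}I$. Off the axis, restrict $\Lambda$ to the plane spanned by $\xi$ and $e_3$. There $\Lambda=\cos\theta$ in polar coordinates, and its Hessian has determinant $-\sin^2\theta/|\xi|^4\ne0$.

So near each point of $\mathcal A$, two components of $\nabla h$ can be completed to a smooth coordinate system. The bound holds in each such chart, and finitely many charts cover $\mathcal A$. ∎

**Lemma 8.** Let $R\ge1$ and let $J$ be a compact interval with $|J|\le R^2$. Let $v$ be real and divergence free, with $\nabla^kv\in C(J;L^\infty)$ for all $k\ge0$. Assume
$$\int_Ja(t)\,dt\le K,\qquad a(t):=\sum_{k=1}^5R^k\|\nabla^kv(t)\|_\infty .$$
Then the propagator $\mathcal U(t,t')$ of $\partial_t+v\cdot\nabla-ih(D)$ satisfies
$$\|Q\,\mathcal U(t,t')\,Q\|_{L^1\to L^\infty}\le\frac{C_K}{1+|t-t'|},\qquad t,t'\in J.$$

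*Proof.* The propagator is unitary on $L^2$. It preserves the Schwartz class, because the transport flow and $h(D)$ are bounded on all polynomially weighted Sobolev spaces.

For $|t-t'|\le10^4$, use unitarity and Bernstein's inequality. Otherwise, by taking adjoints and translating time, we may assume $t'=0$ and $t=\ell^2$ with $100\le\ell\le R$. The operator $Q$ is bounded on $L^\infty$, and the hypotheses are invariant under space translations. It therefore suffices to prove
$$\|\mathcal U(\ell^2,0)\check\chi\|_\infty\lesssim\ell^{-2}. \tag{5}$$

*Step 1: decomposition into packets.* Choose $\Phi\in C_c^\infty((-1,1)^3)$ with $\sum_{n\in\mathbb Z^3}\Phi(\cdot-n)=1$. Then
$$\check\chi(x)=\sum_{\nu\in\ell^{-1}\mathbb Z^3}\ell^{-3}e^{i\nu\cdot x}g^0_\nu(x/\ell),\qquad\widehat{g_\nu^0}(\zeta)=\chi(\nu+\zeta/\ell)\Phi(\zeta).$$
Only $\nu$ with $1/5\le|\nu|\le5$ contribute, and the $g_\nu^0$ are bounded in the Schwartz class.

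For such $\nu$, solve
$$\dot X_\nu=v(t,X_\nu)-\nabla h(\nu),\qquad\dot\vartheta_\nu=h(\nu)-\nu\cdot v(t,X_\nu),$$
with zero initial values. Write the evolution of the $\nu$-th term as
$$w_\nu(t,x)=\ell^{-3}e^{i(\nu\cdot x+\vartheta_\nu(t))}\,g\Big(t,\frac{x-X_\nu(t)}\ell\Big).$$
Substitution shows that $g(t,z)$ solves
$$\partial_tg+\ell^{-1}b\cdot\nabla g+i(\nu\cdot b)g-im(D)g=0,\qquad g(0)=g_\nu^0, \tag{6}$$
where
$$b(t,z)=v(t,X_\nu+\ell z)-v(t,X_\nu),\qquad m(\zeta)=h(\nu+\zeta/\ell)-h(\nu)-\ell^{-1}\nabla h(\nu)\cdot\zeta .$$
The field $b$ is divergence free. Since $\ell\le R$,
$$|b|\lesssim a(t)|z|,\qquad|\nabla^kb|\lesssim a(t)\quad(1\le k\le5).$$
By Taylor's formula,
$$|\nabla m|\lesssim\ell^{-2}|\zeta|,\qquad|\nabla^km|\lesssim\ell^{-2}\quad(2\le k\le5).$$

*Step 2: each packet stays localized.* Let $\mathcal N(g)=\sum_{|\alpha|+|\beta|\le5}\|z^\alpha\partial^\beta g\|_2$. The three spatial operators in (6) are skew-symmetric, so we need only bound their commutators with $z^\alpha\partial^\beta$. Applied to $g$, these commutators are linear combinations of the following terms, with $0<\beta'\le\beta$ and $0<\alpha'\le\alpha$:

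- for $b\cdot\nabla$: the terms $z^\alpha(\partial^{\beta'}b)\cdot\nabla\partial^{\beta-\beta'}g$ and $(b\cdot\nabla z^\alpha)\partial^\beta g$;
- for $\nu\cdot b$: the terms $z^\alpha(\nu\cdot\partial^{\beta'}b)\partial^{\beta-\beta'}g$;
- for $m(D)$: the terms $(\partial^{\alpha'}m)(D)(z^{\alpha-\alpha'}\partial^\beta g)$.

The terms of the first two kinds are $O(a(t)\mathcal N(g))$ in $L^2$. Those of the third kind are $O(\ell^{-2}\mathcal N(g))$; when $|\alpha'|=1$, one power of $z$ is exchanged for one derivative. Since $\int_0^{\ell^2}(a+\ell^{-2})\,dt\le K+1$, Gronwall's inequality gives $\mathcal N(g(\ell^2))\lesssim1$. The embedding $H^2\subset L^\infty$ then gives
$$|w_\nu(\ell^2,x)|\lesssim\ell^{-3}\big\langle(x-X_\nu(\ell^2))/\ell\big\rangle^{-3}. \tag{7}$$

*Step 3: the packets separate.* Let $\dot Y=v(t,Y)$, $Y(0)=0$. We have $\int_J\|\nabla v\|_\infty\le K/\ell$, so Gronwall's inequality gives $|X_\nu-Y|\lesssim\ell^2$ on $[0,\ell^2]$. Consequently
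$$|X_\nu(\ell^2)-Y(\ell^2)+\ell^2\nabla h(\nu)|\le\int_0^{\ell^2}\|\nabla v\|_\infty|X_\nu-Y|\,dt\lesssim\ell .$$
Put $q=(x-Y(\ell^2))/\ell^2$. The cubes of side $1/\ell$ centred at the points $\nu$ lie in $\mathcal A$, and $\ell\nabla h$ varies by $O(1)$ on each. By (7) and Lemma 7,
$$\sum_\nu|w_\nu(\ell^2,x)|\lesssim\int_{\mathcal A}\langle\ell(\nabla h(\xi)+q)\rangle^{-3}d\xi\lesssim\sum_{n\ge0}2^{-3n}(2^n/\ell)^2\lesssim\ell^{-2}.$$
This proves (5). ∎

**Proposition 9.** Let $T\ge2$ and let $I$ be a compact interval with $|I|\le T$. Let $V\in C(I;W^{1,\infty})$ be real and divergence free, with $\int_I\|\nabla V\|_\infty\le1$. Suppose that $w\in C^1(I;L^2)$ has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$ and solves
$$(\partial_t+V\cdot\nabla\mp i\Lambda(D))w=F.$$
Then
$$\|w\|_{L^2(I;L^\infty)}\lesssim2^{3j/2}\,T^{1/6}\sqrt{\log T}\,\big(\|w\|_{L^\infty(I;L^2)}+\|F\|_{L^1(I;L^2)}\big).$$
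If also $\int_I\|V\|_\infty\le1$, then $T^{1/6}$ may be replaced by $(1+2^j)^{1/2}$.

*Proof.* Replace $w$, $F$, $V$ by $w(t,2^{-j}x)$, $F(t,2^{-j}x)$, $2^jV(t,2^{-j}x)$. This preserves the equation and $\|\nabla V\|_\infty$, and accounts for the factor $2^{3j/2}$. Now $w=Qw$ and $\pm\Lambda(D)w=h(D)w$.

Let $R=T^{1/3}$, and let $v$ be a standard mollification of $V$ at length $R$. Then
$$\|V-v\|_\infty+\sum_{k=1}^5R^k\|\nabla^kv\|_\infty\lesssim R\|\nabla V\|_\infty .$$
Split $I$ into $O(R)$ intervals $J$ with $|J|\le R^2$ and $\int_J\|\nabla V\|_\infty\le1/R$. On each of them, Lemma 8 holds with an absolute constant $K$, and $\int_J\|V-v\|_\infty\lesssim1$.

The kernel $(1+|t-t'|)^{-1}$ has operator norm $O(\log T)$ on $L^2(J)$. The $TT^*$ argument therefore gives
$$\|Q\,\mathcal U(\cdot,t')f\|_{L^2(J;L^\infty)}\lesssim\sqrt{\log T}\,\|f\|_2,\qquad t'\in J.$$
We have $(\partial_t+v\cdot\nabla-ih(D))w=F+(v-V)\cdot\nabla w$ and $\|\nabla w\|_2\lesssim\|w\|_2$. By Duhamel's formula and Minkowski's inequality,
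$$\|w\|_{L^2(J;L^\infty)}\lesssim\sqrt{\log T}\,\big(\|w\|_{L^\infty(I;L^2)}+\|F\|_{L^1(I;L^2)}\big).$$
Summing the squares over $J$ costs $R^{1/2}=T^{1/6}$.

Under the additional hypothesis, the rescaled field satisfies $\int_I\|V\|_\infty\le2^j$. Split $I$ into at most $1+2^j$ intervals with $\int_J\|V\|_\infty\le1$. Repeat the argument with $v=0$, for which Lemma 8 holds on every interval. ∎

## 4. Proof of Theorem 1

Let $\varepsilon=\|u_0\|_{X^s}$ and $T=c(\varepsilon\sqrt{\log(1/\varepsilon)})^{-6/(9-2s)}$, with $c\le1$. If $\varepsilon_0$ is small in terms of $c$, then $2\le T\le\varepsilon^{-2}$. Hence
$$\varepsilon\,T^{(9-2s)/6}\sqrt{\log T}\lesssim c^{1/2}. \tag{8}$$
Set $W(t)=U(t)$ if $s=5/2$, and $W(t)=U(t)+\int_0^t\|u\|_\infty\,dt'$ if $s>5/2$.

Suppose that $t\le T$, $t<T^*$ and $W(t)\le1$. Lemma 6 gives $\sum_j2^{js}E_j(t)\lesssim\varepsilon$. We apply Proposition 9 to (3) on $[0,t]$, together with Bernstein's inequality and Cauchy–Schwarz in time.

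If $s=5/2$, we obtain
$$W(t)\lesssim T^{1/2}\sum_j2^j\|u_j\|_{L^2L^\infty}\lesssim T^{2/3}\sqrt{\log T}\sum_j2^{5j/2}E_j(t)\lesssim\varepsilon T^{2/3}\sqrt{\log T}.$$

If $s>5/2$, both bounds of Proposition 9 are available. For $j\le0$ we have $E_j(t)\lesssim\varepsilon$, by $L^2$ conservation and Lemma 5. For $j>0$ we use
$$\min(2^j,T^{1/3})^{1/2}\le2^{j(s-5/2)}T^{(3-s)/3}.$$
Thus
$$W(t)\lesssim\sqrt{T\log T}\,\Big(\varepsilon\sum_{j\le0}2^{3j/2}+T^{(3-s)/3}\sum_{j>0}2^{js}E_j(t)\Big)\lesssim\varepsilon T^{(9-2s)/6}\sqrt{\log T}.$$

In both cases (8) gives $W(t)\le1/2$ when $c$ is small. By continuity, $W\le1/2$ on $[0,T]\cap[0,T^*)$. Criterion (2) gives $T^*>T$. The norm bound follows from Lemma 6 and $L^2$ conservation. ∎

## 5. Proof of Theorem 2

For a time interval $I$, put
$$Y_r=L^{r^*}(I;L^r(\mathbb R^3)),\qquad\|f\|_{S(I)}=\sup_{4\le r<\infty}r^{-1/2}\|f\|_{Y_r}.$$
Thus $Y_2=L^\infty L^2$, $Y_4=L^4L^4$ and $Y_{r^*}=L^rL^{r^*}$. For $r\ge4$, Hölder's inequality gives
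$$\|f\|_{Y_{r^*}}\le\|f\|_{Y_2}^{1-4/r}\|f\|_{Y_4}^{4/r}. \tag{9}$$

Estimate (10) below is the Strichartz estimate of [12], with its dependence on $r$ made explicit.

**Lemma 10.** For $4\le r<\infty$, with absolute constants,
$$\|G(t)\Delta_jf\|_{Y_r}\lesssim\sqrt r\,2^{3j/r^*}\|\Delta_jf\|_2 . \tag{10}$$
If $u$ solves (1) on a compact interval $I$, and $E>0$ satisfies $\|u_j\|_{Y_2}\le E$, then
$$\|u_j\|_{Y_r}\lesssim\sqrt r\,2^{3j/r^*}E\,\big(1+E^{-1}\|F_j\|_{L^1L^2}\big)^{1/r^*}. \tag{11}$$

*Proof.* By scaling, it suffices to prove (10) for $j=0$. Lemma 8 with $v=0$ and interpolation give
$$\|Qe^{\pm it\Lambda(D)}Q\|_{L^{r'}\to L^r}\lesssim|t|^{-\alpha},\qquad\alpha=1-\frac2r=\frac2{r^*}. \tag{12}$$
By the sharp Hardy–Littlewood–Sobolev inequality [13], convolution with $|t|^{-\alpha}$ maps $L^{2/(2-\alpha)}(\mathbb R)$ to $L^{2/\alpha}(\mathbb R)$ with norm
$$\pi^{\alpha-1/2}\,\frac{\Gamma((1-\alpha)/2)}{\Gamma(1-\alpha/2)}\lesssim\Gamma(1/r)\lesssim r .$$
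The $TT^*$ argument gives (10).

For (11), split $I$ into at most $1+E^{-1}\|F_j\|_{L^1L^2}$ intervals on each of which $\|F_j\|_{L^1L^2}\le E$. On each one, Duhamel's formula and (10) bound the $Y_r$ norm by $C\sqrt r\,2^{3j/r^*}E$. Sum the $r^*$-th powers. ∎

For $T<T^*$, define
$$Z(T)=\|u\|_{S([0,T])}+\|\nabla u\|_{S([0,T])}.$$
Both $u$ and $\nabla u$ are locally bounded in time with values in $L^2\cap L^\infty$. Their $S(J)$ norms are therefore locally $O(|J|^{1/4})$ for $|J|\le1$. So $Z$ is finite and continuous, and $Z(0)=0$.

**Proposition 11.** Let $3<\sigma<s$. There is $c_0>0$ with the following property. If $\|u_0\|_{H^s}\le\varepsilon$, $0<T<T^*$ and $T^{1/2}Z(T)\le c_0$, then $Z(T)\lesssim\varepsilon$. Moreover, on $[0,T]$ and for $j\ge1$,
$$\|u_j\|_{Y_2}\lesssim\varepsilon2^{-j\sigma},\qquad2^j\|u_j\|_S\lesssim\varepsilon2^{-j(\sigma-3)/2},\qquad\|u_j\|_{Y_4}\lesssim\varepsilon2^{-2j}. \tag{13}$$
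All constants depend only on $s$ and $\sigma$.

*Proof.* Implicit constants in this proof do not depend on $c_0$. Write $Z=Z(T)$ and set
$$s(t)=s-(s-\sigma)\frac tT,\qquad A=\varepsilon+\sup_{j\ge1}\|2^{js(t)}u_j\|_{Y_2},$$
$$M=A+Z,\qquad B=\varepsilon+c_0M .$$
These quantities are finite by Lemma 6. We will show that $M\lesssim B$.

*Step 1: the nonlinear terms.* For $k\ge-3$, take $r_k=k+7\ge4$. We have
$$\|2^{ks(t)}u_k\|_{Y_2}\lesssim A,\qquad\|2^{ks(t)}u_k\|_{Y_4}\lesssim2^{sr_k}Z,$$
where $L^2$ conservation is used for $k\le0$. Since $(2^{sr_k})^{4/r_k}=2^{4s}$, inequality (9) gives
$$\|2^{ks(t)}u_k\|_{Y_{r_k^*}}\lesssim M$$
uniformly in $k$. By the definition of $Z$,
$$\|u\|_{Y_{r_k}}+\|\nabla u\|_{Y_{r_k}}\le\sqrt{k+7}\,Z .$$
Also $2^{(j-k)s(t)}\lesssim2^{3(j-k)}$ for $k\ge j-3$. Lemma 5 and Hölder's inequality in time now give, for $j\ge1$,
$$\|2^{js(t)}\gamma_j\|_{L^2(0,T)}+2^{-j}\|2^{js(t)}F_j\|_{L^2L^2}\lesssim\sum_{k\ge j-3}2^{3(j-k)}\sqrt{k+7}\,ZM\lesssim\sqrt j\,ZM. \tag{14}$$

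*Step 2: the energy.* By (4), Cauchy–Schwarz and (14), for $j\ge1$,
$$\begin{aligned}2^{js(t)}\|u_j(t)\|_2&\lesssim\varepsilon+\int_0^t2^{-j(s-\sigma)(t-t')/T}\,2^{js(t')}\gamma_j(t')\,dt'\\&\lesssim\varepsilon+\sqrt{T/j}\,\sqrt j\,ZM\le B .\end{aligned}$$
Hence $A\lesssim B$ and $\|u_j\|_{Y_2}\lesssim B2^{-j\sigma}$.

*Step 3: the Strichartz norms.* For $j\ge1$, (14) gives
$$\|F_j\|_{L^1L^2}\lesssim T^{1/2}ZM\sqrt j\,2^{j(1-\sigma)}\le B\sqrt j\,2^{j(1-\sigma)}.$$
Apply (11) with $E=CB2^{-j\sigma}$. Since $2<r^*\le4$ and $4^*=4$, we obtain
$$2^j\|u_j\|_S\lesssim Bj^{1/4}2^{j(3-\sigma)},\qquad\|u_j\|_{Y_4}\lesssim Bj^{1/8}2^{j(1-\sigma)}.$$
For $j\le0$, Lemma 5 gives $\|F_j\|_{L^1L^2}\lesssim T^{1/2}\|u\|_{Y_4}^2\lesssim B$. Then (11) with $E=CB$ gives $\|u_j\|_S\lesssim2^{3j/4}B$.

Since $\sigma>3$, we conclude that $Z\lesssim\sum_j(1+2^j)\|u_j\|_S\lesssim B$. Thus $M\le C(\varepsilon+c_0M)$. Choosing $c_0=1/(2C)$ gives $M+B\lesssim\varepsilon$, and (13) follows. ∎

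*Proof of Theorem 2.* Let $\varepsilon=\|u_0\|_{H^s}$, $T\le c\varepsilon^{-2}$ and $T<T^*$. If $T^{1/2}Z(T)\le c_0$, Proposition 11 improves this to $T^{1/2}Z(T)\le C\sqrt c\le c_0/2$ for small $c$. By continuity, (13) holds for all such $T$.

Together with $L^2$ conservation, this gives $\|\nabla u(t)\|_\infty\lesssim\varepsilon$. By (2), $T^*>c\varepsilon^{-2}$. The same argument with $(s+\sigma)/2$ in place of $\sigma$ gives the $H^\sigma$ bound. ∎

## 6. Proof of Theorem 3

Fix $\sigma\in(3,s)$.

**Lemma 12.** For each $\Theta\ge1$ there is $\beta>0$ such that, for every $\varepsilon>0$, the conditions
$$\|u_0\|_{H^s}\le\varepsilon,\qquad\|G(t)u_0\|_{S([0,\infty))}\le\beta\varepsilon$$
imply $T^*>\Theta\varepsilon^{-2}$.

*Proof.* Let $n$ be a large integer, $\beta=2^{-2n}$ and $\delta=2^{-15n/8}$. Suppose that $T\le\Theta\varepsilon^{-2}$, $T<T^*$, and
$$T^{1/2}Z(T)\le c_0,\qquad\|u\|_{L^4([0,T];L^4)}\le\delta\varepsilon. \tag{15}$$
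By Lemma 5, $\|F_j\|_{L^1L^2}\lesssim2^j\Theta^{1/2}\delta^2\varepsilon$.

Estimate $\sum_{j\le n}u_j$ by Duhamel's formula, using the hypothesis for the linear part and (10) for the integral. Estimate the frequencies $j>n$ by (13). This gives
$$\|u\|_{Y_4}\lesssim\big(\beta+2^{7n/4}\Theta^{1/2}\delta^2+2^{-2n}\big)\varepsilon\lesssim\Theta^{1/2}2^{-n/8}\,\delta\varepsilon,$$
$$Z(T)\lesssim\big(2^n\beta+2^{7n/2}\Theta^{1/2}\delta^2+2^{-n(\sigma-3)/2}\big)\varepsilon\lesssim\big(\Theta^{1/2}2^{-n/4}+2^{-n(\sigma-3)/2}\big)\varepsilon .$$
For $n$ large in terms of $\Theta$, both inequalities in (15) improve by a factor of two. Continuity, (13) and (2) finish the proof. ∎

Now let $u_0=\varepsilon f$, with $f$ fixed and $\|f\|_{H^s}=1$. By the scaling in Section 2, we must show that $\varepsilon^2T^*\to\infty$ as $\varepsilon\to0$.

Summing (10) over $j$ gives $\|G(t)g\|_{S([0,\infty))}\lesssim\|g\|_{H^2}$. If $\hat g\in C_c^\infty(\mathbb R^3\setminus\{0\})$, then (12) gives $\|G(t)g\|_r\le C_gt^{-2/r^*}$ uniformly in $r$. Hence $\|G(t)g\|_{S([t_0,\infty))}\le C_gt_0^{-1/4}$ for $t_0\ge1$. By density,
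$$\|G(t)f\|_{S([t_0,\infty))}\to0\qquad\text{as }t_0\to\infty .$$

Given $\Theta$, take $\beta$ from Lemma 12 and fix $t_0$ so that this norm is at most $\beta/2$. For small $\varepsilon$, Theorem 2 gives $T^*>t_0$ and $\|u\|_{H^3}\lesssim\varepsilon$ on $[0,t_0]$. In particular, $U(t_0)\le1$ for small $\varepsilon$. Lemma 6 and Duhamel's formula then give
$$\|u(t_0)\|_{H^s}\le C_1\varepsilon,\qquad\|u(t_0)-\varepsilon G(t_0)f\|_{H^2}\lesssim t_0\varepsilon^2,$$
where $C_1\ge1$ depends only on $s$.

So $\|G(t)u(t_0)\|_{S([0,\infty))}\le\beta\varepsilon$ for small $\varepsilon$. Lemma 12, applied to the datum $u(t_0)$ with $C_1\varepsilon$ in place of $\varepsilon$, gives $\varepsilon^2T^*>\Theta/C_1^2$. Since $\Theta$ is arbitrary, Theorem 3 follows. ∎

## 7. Proof of Theorem 4

After scaling, $\Omega=1$ and $N=\varepsilon\in(0,1]$. We construct an approximate solution in the form of a tall vortex column.

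*Step 1: planar profiles.* Let $y=(x_1,x_2)$ have polar coordinates $(\rho,\vartheta)$, and let $y^\perp=(-y_2,y_1)$. Choose a radial $\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $\psi=\rho^3/3$ for $1\le\rho\le2$. Set
$$V=\frac{\psi'(\rho)}\rho\,y^\perp,\qquad P(y)=-\int_\rho^\infty\frac{\psi'(r)^2}r\,dr .$$
Both are smooth and compactly supported, and
$$\nabla\cdot V=0,\qquad V\cdot\nabla V+\nabla P=0,\qquad V^\perp+\nabla\psi=0. \tag{16}$$
For a nonzero real $f\in C_c^\infty((1,2))$, put
$$\theta(\tau,y)=f(\rho)\cos(\vartheta-\tau\rho),\qquad H(\tau,y)=f(\rho)\sin(\vartheta-\tau\rho)\,y^\perp .$$
On the support of $f$ we have $V\cdot\nabla=\rho\,\partial_\vartheta$. Hence
$$\partial_\tau\theta+V\cdot\nabla\theta=0,\qquad\nabla\cdot H=\theta. \tag{17}$$
Normalize $f$ so that $\|\theta(\tau)\|_{L^2(\mathbb R^2)}=1$.

The Fourier transforms of $\theta(\tau)$ are uniformly bounded. They tend to zero pointwise as $\tau\to\infty$, by the Riemann–Lebesgue lemma in $\rho$. So for every fixed $n$,
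$$\|1_{\{|D_y|>n\}}\theta(\tau)\|_{L^2(\mathbb R^2)}\to1\qquad\text{as }\tau\to\infty. \tag{18}$$

*Step 2: the approximate solution.* Choose real $\chi_0,\chi_1\in C_c^\infty(\mathbb R)$ with $\|\chi_0\|_2=1$ and $\chi_1=1$ on the support of $\chi_0$. For $a,\kappa\in(0,1]$, write $\tau=at$ and $z=\kappa x_3$. Define
$$\bar u=a\Big(\chi_1(z)V(y)-\kappa\chi_0'(z)H(\tau,y),\ \ \chi_0(z)\theta(\tau,y)\Big),\qquad\bar p=a\chi_1(z)\psi(y)+a^2\chi_1(z)^2P(y).$$
By (16) and (17), $\nabla\cdot\bar u=0$. Take $u_0=\bar u(0)\in C_c^\infty$. Then
$$\|u_0\|_{H^s}\le C_s\,a\kappa^{-1/2},$$
with $C_s\ge1$ independent of $a$ and $\kappa$.

Consider the residual $\mathcal R=\partial_t\bar u+\bar u\cdot\nabla\bar u+e_3\times\bar u+\nabla\bar p$. Its terms without a factor $\kappa$ are
$$\Big(a^2\chi_1^2(V\cdot\nabla V+\nabla P)+a\chi_1(V^\perp+\nabla\psi),\ \ a^2\chi_0(\partial_\tau\theta+V\cdot\nabla\theta)\Big)=0 .$$
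Every other term contains the factor $a\kappa$, and all terms are supported in a set of volume $O(1/\kappa)$. So for any $\tau_1>0$ and $0\le t\le t_1:=\tau_1/a$,
$$\|\mathcal R\|_2\le C(\tau_1)\,a\kappa^{1/2},\qquad\|\nabla\bar u\|_\infty\le C(\tau_1)\,a .$$
If $T^*>t_1$, the energy estimate for the difference is
$$\frac d{dt}\|u-\bar u\|_2\le\|\nabla\bar u\|_\infty\|u-\bar u\|_2+\|\mathcal R\|_2 .$$
Gronwall's inequality gives
$$\|u(t_1)-\bar u(t_1)\|_2\le C'(\tau_1)\,\kappa^{1/2}. \tag{19}$$

*Step 3: choice of parameters.* Choose $n$ with $n^\sigma\ge4MC_s$. By (18), choose $\tau_1$ with $\|1_{\{|D_y|>n\}}\theta(\tau_1)\|_2\ge1/2$. Then choose $\lambda\in(0,1]$ with $C'(\tau_1)\lambda\le1/4$. None of these choices depends on $\varepsilon$. Finally, set
$$\mu=\varepsilon/C_s,\qquad a=\lambda\mu^2,\qquad\kappa=\lambda^2\mu^2 .$$
Then $a\kappa^{-1/2}=\mu$, so $\|u_0\|_{H^s}\le\varepsilon$. Also $t_1=C\varepsilon^{-2}$ with $C=\tau_1C_s^2/\lambda$.

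The part of the third component of $\bar u(t_1)$ at horizontal frequencies above $n$ has $L^2$ norm at least $\mu/2$. If $T^*>t_1$, the error in (19) is at most $\mu/4$. Therefore
$$\|u(t_1)\|_{H^\sigma}\ge n^\sigma\Big(\frac\mu2-\frac\mu4\Big)\ge M\varepsilon .$$
This proves Theorem 4. ∎

## References

1. V. Angulo-Castillo, L. C. F. Ferreira, *On the 3D Euler equations with Coriolis force in borderline Besov spaces*, Commun. Math. Sci. 16 (2018). Numbering as in arXiv:1706.07985.
2. H. Bahouri, J.-Y. Chemin, *Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides*, Arch. Rational Mech. Anal. 127 (1994).
3. H. Bahouri, J.-Y. Chemin, *Équations d'ondes quasilinéaires et estimations de Strichartz*, Amer. J. Math. 121 (1999).
4. C. Bardos, E. S. Titi, *Loss of smoothness and energy conserving rough weak solutions for the 3d Euler equations*, Discrete Contin. Dyn. Syst. Ser. S 3 (2010).
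5. J.-Y. Chemin, I. Gallagher, *Large, global solutions to the Navier–Stokes equations, slowly varying in one direction*, Trans. Amer. Math. Soc. 362 (2010).
6. A. Dutrifoy, *Examples of dispersive effects in non-viscous rotating fluids*, J. Math. Pures Appl. 84 (2005).
7. Y. Guo, B. Pausader, K. Widmayer, *Global axisymmetric Euler flows with rotation*, Invent. Math. 231 (2023).
8. H. Jia, R. Wan, *Long time existence of classical solutions for the rotating Euler equations and related models in the optimal Sobolev space*, Nonlinearity 33 (2020).
9. H. Ko, B. Pausader, R. Takada, K. Widmayer, *Increased lifespan for 3d compressible Euler flows with rotation*, Ann. Inst. H. Poincaré C Anal. Non Linéaire (2026), DOI 10.4171/AIHPC/182. Numbering as in arXiv:2509.20505.
10. H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005).
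11. H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003).
12. Y. Koh, S. Lee, R. Takada, *Strichartz estimates for the Euler equations in the rotational framework*, J. Differential Equations 256 (2014).
13. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983).
14. X. Ren, G. Tian, *Global solutions to the Euler–Coriolis system*, arXiv:2405.18390.
15. R. Takada, *Long time existence of classical solutions for the 3D incompressible rotating Euler equations*, J. Math. Soc. Japan 68 (2016).
16. D. Tataru, *Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III*, J. Amer. Math. Soc. 15 (2002).
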